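\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Thermal insulation with Robin boundary conditions:\\
free layers and optimality of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heated body $\Omega\subset\R^n$ is coated with an insulator whose volume and
conductivity are of order $\eps$, and is cooled by convection. We compute the
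$\Gamma$-limit of the energy jointly in the temperature and in the layer, for
every Lipschitz body and for layers of arbitrary shape. As a consequence,
optimal layers converge to optimal limit distributions. We then prove that, for
a uniform source and every Robin coefficient $\beta>0$, the uniformly coated
ball is the only maximizer of the limit heat content when the volume and the
amount of insulator are prescribed. This removes the perimeter from an estimate
of Della Pietra, Nitsch, Scala and Trombetti. We obtain a remainder with optimal
exponent, characterize the sources for which the ball is optimal for all amounts
of insulator, and show that concentric balls are optimal for every $\eps>0$.
For a body without insulator we prove the pointwise Talenti inequality asked for
by Alvino, Nitsch and Trombetti whenever $\beta R\ge(n-2)/2$, where $R$ is the
radius of the ball of volume $|\Omega|$.
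\end{abstract}

\section{Introduction}

How should a body be shaped, and how should a limited amount of insulator be
placed around it, so that it retains as much heat as possible? The mathematical
study of this question grew out of the reinforcement problems of \cite{BCF,AB};
see \cite{CNT} for a survey. Let $\Omega$ be the body, $f$ the heat source, and
$A\supset\Omega$ the region occupied by the body together with an insulator of
conductivity $\eps$. When heat leaves $A$ by convection, with coefficient
$\beta>0$, the temperature minimizes
\begin{equation}\label{Feps}
F_\eps(w,A)=\frac12\int_\Omega|\nabla w|^2dx+\frac\eps2\int_{A\setminus\Omega}|\nabla w|^2dx
+\frac\beta2\int_{\de A}w^2d\Hn-\int_\Omega fw\,dx .
\end{equation}
Della Pietra, Nitsch, Scala and Trombetti \cite{DNST} considered a $C^{1,1}$
body and a layer of normal thickness $\eps h$, with $h$ a fixed positive
Lipschitz function. Their main theorem identifies the $\Gamma$-limit as
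\begin{equation}\label{F}
F(w,h)=\frac12\int_\Omega|\nabla w|^2dx+\frac\beta2\int_{\de\Omega}\frac{w^2}{1+\beta h}\,d\Hn-\int_\Omega fw\,dx,
\end{equation}
whose minimizer solves
\begin{equation}\label{pde}
\begin{cases}
-\Delta u=f&\text{in }\Omega,\\[.1cm]
(1+\beta h)\dfrac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Omega .
\end{cases}
\end{equation}
Later works treat piecewise flat boundaries and partial coatings \cite{AKK}, the
$p$-Laplacian \cite{DO}, and first order expansions \cite{AcCNT}. In these
convergence results the layer is a prescribed graph over the boundary, and $h$
is optimized only after the limit has been taken. Free layers have been studied
without passing to the limit \cite{AC,BNNT}, and general thin layers with
Dirichlet conditions in \cite{BDM}. This suggests a first question.

\begin{pb}\label{p1}
If the insulator may take any shape of volume at most $\eps m$, do the optimal
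configurations converge to minimizers of $F$ under the constraint
$\int_{\de\Omega}h\,d\Hn=m$?
\end{pb}

Our first main result, Theorem \ref{gamma}, extends the $\Gamma$-convergence
theorem of \cite{DNST} to all Lipschitz bodies and to layers with no graph
structure, no bound on the thickness and no uniform regularity. The limit of the
layers is a measure, and only its absolutely continuous part on $\de\Omega$
insulates. A positive answer to Problem \ref{p1} follows.

The second question concerns the shape of the body. Let $\Omega^\sharp$ be the
ball centered at the origin with $|\Omega^\sharp|=|\Omega|$, and let $R$ be its
radius. For $f\equiv1$, the heat content was estimated in \cite{DNST} by
\begin{equation}\label{old}
\int_\Omega u\,dx\le\frac{R^2}{n^2}\left(\frac{n|\Omega|}{n+2}+\frac{\Per(\Omega)}\beta+m\right).
\end{equation}
As $\beta\to\infty$ the perimeter drops out, and this settled a conjecture of
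Bucur, Buttazzo and Nitsch \cite{BBN}. For finite $\beta$, however, the
right-hand side of \eqref{old} exceeds the heat content of the uniformly coated
ball whenever $\Omega$ is not a ball. The comparison for variable Robin
coefficients in \cite{ACNT} involves the same quantity $\Per(\Omega)/\beta+m$.
These estimates therefore leave the following question unanswered.

\begin{pb}\label{p2}
For finite $\beta$, does the uniformly coated ball maximize the heat content
when $|\Omega|$ and $m$ are prescribed?
\end{pb}

Our second main result, Theorem \ref{ball}, says that it does, and that it is
the only maximizer. We replace $\Per(\Omega)$ by $\Per(\Omega^\sharp)$ in
\eqref{old} and gain a remainder which is quadratic in the asymmetry of
$\Omega$. For $m=0$ this is the Robin Saint-Venant inequality of \cite{BG},
whose quantitative form is in \cite{BGN,ABCMP}. We also show that a condition on
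the source taken from \cite{ACNT} is necessary and sufficient for the ball to be
optimal for all $m$ (Theorem \ref{sources}), and that concentric balls are
optimal already for $F_\eps$ (Theorem \ref{thick}).

In the plane our method compares the temperatures pointwise, after
rearrangement. For $n\ge3$ such a comparison is false for every $m>0$. For $m=0$
it is Open Problem 1 of Alvino, Nitsch and Trombetti \cite{ANT}, and it implies
the $L^1$ comparison for all sources, which is their Open Problem 2; see also
\cite{LY}. Theorem \ref{talenti} answers both positively when
$\beta R\ge(n-2)/2$. We do not settle these two problems for smaller $\beta R$.

The plan is the following. Section \ref{s2} fixes the notation. Sections \ref{s3}
and \ref{s4} contain the $\Gamma$-limit and the convergence of the minima.
Section \ref{s5} solves Problem \ref{p2}, Section \ref{s6} deals with fixed
$\eps$, and Section \ref{s7} with the body without insulator.

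\section{Setting of the problem}\label{s2}

Throughout, $n\ge2$, $\beta>0$, $b=1/\beta$, and $\Omega\subset\R^n$ is a bounded
open set with Lipschitz boundary, not necessarily connected, with outer normal
$\nu$. The source $f\in L^2(\Omega)$ is nonnegative. A pair $(w,A)$ is
\emph{admissible} if $A\supset\Omega$ is a bounded open set with Lipschitz
boundary and $w\in H^1(A)$. The boundaries of $A$ and $\Omega$ may overlap. For
$m\ge0$ let
\[
\mathcal H_m(\de\Omega)=\Big\{h\in L^1(\de\Omega):\ h\ge0,\ \int_{\de\Omega}h\,d\Hn=m\Big\},
\qquad \bar h=\frac m{\Per(\Omega^\sharp)} .
\]
We set $F(w,h)=+\infty$ for $w\in L^2(\Omega)\setminus H^1(\Omega)$. The
coefficient $1/(b+h)$ is bounded and positive a.e., so $F(\cdot,h)$ is coercive
on $H^1(\Omega)$. Its unique minimizer $u$ is nonnegative and satisfies
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\zeta\,dx+\int_{\de\Omega}\frac{u\zeta}{b+h}\,d\Hn=\int_\Omega f\zeta\,dx
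\qquad\forall\zeta\in H^1(\Omega).
\end{equation}
The heat content is $T(\Omega,h,f)=\int_\Omega u\,dx$.

We write $\omega_n$ for the volume of the unit ball, and $f^*$, $f^\sharp$ for
the decreasing and the Schwarz rearrangements of $f$. The Fraenkel asymmetry
$\alpha(E)$ is the minimum of $|E\triangle B|/|E|$ over all balls with
$|B|=|E|$. We shall use the quantitative isoperimetric inequality \cite{FMP}:
there is $\gamma_n>0$ such that
\begin{equation}\label{fmp}
\Per(E)\ge n\omega_n^{1/n}|E|^{1-1/n}\big(1+\gamma_n\alpha(E)^2\big)\qquad\text{whenever }0<|E|<\infty .
\end{equation}

\section{$\Gamma$-convergence with free layers}\label{s3}

Let $\mathcal M$ be the set of finite nonnegative Borel measures $\mu$ on $\R^n$
with $\mu(\Omega)=0$. We decompose $\mu=h_\mu\Hn|_{\de\Omega}+\mu^s$, with
$\mu^s$ singular with respect to $\Hn|_{\de\Omega}$. For admissible pairs, we
write $(w_\eps,A_\eps)\to(w,\mu)$ if $w_\eps\to w$ in $L^2(\Omega)$ and the
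measures
\[
\mu_\eps=\eps^{-1}\chi_{\Sigma_\eps}\,dx,\qquad\Sigma_\eps=A_\eps\setminus\overline\Omega,
\]
have bounded masses and converge to $\mu$ in duality with $C_c(\R^n)$. We call
$(w_\eps,A_\eps)$ a \emph{recovery family} for $(w,\mu)$ if, in addition,
\[
\mu_\eps(\R^n)\to\mu(\R^n),\qquad\int_{\Sigma_\eps}w_\eps^2\,dx\to0,\qquad F_\eps(w_\eps,A_\eps)\to F(w,h_\mu).
\]

\begin{theorem}\label{gamma}
Let $\Omega$ be a bounded open set with Lipschitz boundary.
\begin{itemize}
\item[(i)] If $(w_\eps,A_\eps)\to(w,\mu)$ along a sequence $\eps\to0$, then
$\liminf F_\eps(w_\eps,A_\eps)\ge F(w,h_\mu)$.
\item[(ii)] Every $(w,\mu)\in H^1(\Omega)\times\mathcal M$ has a recovery family.
\item[(iii)] Let $X:\R^n\to\R^n$ be bounded and Lipschitz, with
$h:=X\cdot\nu\ge\kappa>0$ a.e.\ on $\de\Omega$. If $\mu=h\Hn|_{\de\Omega}$, one
can take $A_\eps=(\mathrm{id}+\eps X)(\Omega)$ in (ii).
\end{itemize}
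\end{theorem}

\begin{rem}
If $\Omega$ is $C^{1,1}$ and $X$ extends $h\nu$, then (i) and (iii) give
\cite[Theorem 3.1]{DNST}. The use of a transversal field to define the layer on
a nonsmooth body follows \cite{AKK}.
\end{rem}

\begin{proof}
\emph{Step 1: proof of (i).} We may assume that the energies converge to a
finite limit. Then $w_\eps\rightharpoonup w$ in $H^1(\Omega)$, and the traces
converge in $L^2(\de\Omega)$. It is enough to show that
\begin{equation}\label{layer}
\liminf_{\eps\to0}S_\eps\ge\int_{\de\Omega}\frac{w^2}{b+h_\mu}\,d\Hn,\qquad
S_\eps:=\eps\int_{\Sigma_\eps}|\nabla w_\eps|^2dx+\beta\int_{\de A_\eps}w_\eps^2\,d\Hn .
\end{equation}
We use an argument of Modica--Mortola type. For $c,t\ge0$ the $C^1$ function
$J(c,t)=\beta t^2-b(\beta t-c)_+^2$ satisfies
\[
0\le J\le\beta t^2,\qquad0\le\de_tJ\le2c,\qquad0\le\de_cJ\le2t .
\]
Fix $L>0$, a nonnegative $c\in C^1_c(\R^n)$, and $Z\in C_c^1(\R^n;\R^n)$ with
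$|Z|\le1$. Put $z_\eps=J(c,\min\{|w_\eps|,L\})\in H^1(A_\eps)$. Then
$|\operatorname{div}(z_\eps Z)|\le2c|\nabla w_\eps|+C$, with $C$ independent of
$\eps$. The divergence theorem in $A_\eps$ and in $\Omega$, and Young's
inequality, give
\begin{align*}
\int_{\de\Omega}z_\eps Z\cdot\nu\,d\Hn
&\le\beta\int_{\de A_\eps}w_\eps^2\,d\Hn+\int_{\Sigma_\eps}\big(2c|\nabla w_\eps|+C\big)dx\\
&\le S_\eps+\int c^2d\mu_\eps+C|\Sigma_\eps| .
\end{align*}
Since $|\Sigma_\eps|\to0$, with $w_L=\min\{|w|,L\}$ we obtain
\[
\liminf_{\eps\to0}S_\eps\ge\int_{\de\Omega}J(c,w_L)\,Z\cdot\nu\,d\Hn-\int c^2d\mu .
\]
By bounded approximation a.e.\ with respect to $\mu+\Hn|_{\de\Omega}$, this
remains true for $Z=\nu$ and every bounded Borel function $c\ge0$. Let $N$ be a
Borel set carrying $\mu^s$, with $\Hn(N\cap\de\Omega)=0$. Choose
$c=w_L/(b+h_\mu)$ on $\de\Omega\setminus N$ and $c=0$ elsewhere. As
$c\le\beta w_L$, the right-hand side equals
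\[
\int_{\de\Omega}\big(2cw_L-bc^2-h_\mu c^2\big)d\Hn=\int_{\de\Omega}\frac{w_L^2}{b+h_\mu}\,d\Hn .
\]
Letting $L\to\infty$ proves \eqref{layer}.

\medskip\noindent\emph{Step 2: proof of (iii).} For $0\le t\le\eps$ and $\eps$
small, $\Phi_t=\mathrm{id}+tX$ is a bi-Lipschitz map of $\R^n$ onto itself. The
Lipschitz constant of $\Phi_t^{-1}-\mathrm{id}$ is $O(\eps)$, and
\[
\Phi_t^{-1}(x)-\Phi_{t'}^{-1}(x)=-(t-t')\big(X(x)+O(\eps)\big).
\]
Near a boundary point, in suitable coordinates, $\Omega=\{g<0\}$ with
$g(x)=x_n-g_0(x')$ and $g_0$ Lipschitz. In a small neighborhood we have
$\nabla g(x)\cdot X(y)\ge\kappa/2$ for a.e.\ $x$ and all $y$, because $X$ is
continuous. Hence the Lipschitz function $g(\Phi_t^{-1}(x))$ increases in $x_n$
at rate at least $1/2$, and decreases in $t$ at rate at least $\kappa/4$.

Covering $\de\Omega$ by finitely many such neighborhoods, we see that the sets
$A_t=\Phi_t(\Omega)$ have Lipschitz boundary and increase with $t$. Moreover each
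$x\in\overline{A_\eps}\setminus\Omega$ lies on $\de A_t$ for exactly one
$t=\tau(x)$, and $\tau$ is Lipschitz. We set $\tau=0$ in $\Omega$. Thus
$(y,t)\mapsto y+tX(y)$ is bi-Lipschitz from $\de\Omega\times[0,\eps]$ onto
$\overline{A_\eps}\setminus\Omega$, with inverse
$x\mapsto(\Phi_{\tau(x)}^{-1}(x),\tau(x))$. At a.e.\ point its differential is
$(e,s)\mapsto e+sX(y)+O(\eps)|e|$, for $e$ tangent to $\de\Omega$. Therefore its
Jacobian is $h(y)+O(\eps)$, and
\[
\nabla\tau(y+tX(y))=\frac{\nu(y)}{h(y)}+O(\eps).
\]
In particular $\mu_\eps\to h\Hn|_{\de\Omega}$, and the masses converge. The
tangential Jacobian of $\Phi_\eps:\de\Omega\to\de A_\eps$ is $1+O(\eps)$.

For $\varphi,\eta\in C_c^1(\R^n)$, the functions $w_\eps=\varphi-\eta\tau/\eps$
are uniformly bounded and equal to $\varphi$ in $\Omega$. By the formulas above,
\[
\lim_{\eps\to0}S_\eps=\int_{\de\Omega}\Big(\frac{\eta^2}h+\beta(\varphi-\eta)^2\Big)d\Hn .
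\]
Let $\varphi\to w$ in $H^1(\Omega)$ and $\eta\to hw/(b+h)$ in $L^2(\de\Omega)$.
The last integral tends to $\int_{\de\Omega}w^2/(b+h)\,d\Hn$, and a diagonal
argument gives (iii).

\medskip\noindent\emph{Step 3: proof of (ii).} Gluing the vertical directions of
the local charts by a partition of unity, we find $X_0\in C_c^\infty(\R^n;\R^n)$
with $X_0\cdot\nu$ bounded below by a positive constant. Choose
$g_j\in C_c^\infty(\R^n)$, positive on $\de\Omega$, such that
$h_j=g_jX_0\cdot\nu\to h_\mu$ in $L^1(\de\Omega)$ and a.e. By dominated
convergence, $F(w,h_j)\to F(w,h_\mu)$. Choose also finite positive combinations
$\mu_j^s$ of Dirac masses at points outside $\overline\Omega$, converging to
$\mu^s$ together with their masses.

Take the recovery family given by (iii) for $X=g_jX_0$. For each atom
$c\delta_x$ of $\mu^s_j$, add to $A_\eps$ the ball of center $x$ and volume
$\eps c$, and set $w_\eps=0$ there. This does not change the energy, so we get a
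recovery family for $(w,h_j\Hn|_{\de\Omega}+\mu_j^s)$. Weak$^*$ convergence is
metrizable on bounded sets of measures, and a further diagonal argument concludes
the proof.
\end{proof}

\section{Analysis of the minima}\label{s4}

Fix $m>0$ and set
\begin{align*}
I_\eps&=\inf\{F_\eps(w,A):(w,A)\text{ admissible},\ |A\setminus\Omega|\le\eps m\},\\
I&=\inf\{F(w,h):w\in H^1(\Omega),\ h\in\mathcal H_m(\de\Omega)\}.
\end{align*}
The next statement answers Problem \ref{p1}.

\begin{theorem}
Let $f\not\equiv0$. Then $I$ is attained and $I_\eps\to I$. Suppose that
$|A_\eps\setminus\Omega|\le\eps m$ and $F_\eps(w_\eps,A_\eps)-I_\eps\to0$. Then,
up to a subsequence, $(w_\eps,A_\eps)\to(u,h\Hn|_{\de\Omega})$, where
$h\in\mathcal H_m(\de\Omega)$ and $F(u,h)=I$.
\end{theorem}

\begin{proof}
For $h\in\mathcal H_m(\de\Omega)$ and $0<\vartheta<1$, a recovery family for
$(w,\vartheta h\Hn|_{\de\Omega})$ eventually satisfies the volume constraint.
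Letting $\vartheta\to1$ gives $\limsup I_\eps\le I$.

Let $Q_\eps$ and $Q$ denote $F_\eps$ and $F$ with $f=0$. We claim that
$\|w\|_{L^2(\Omega)}^2\le CQ_\eps(w,A)$ for all small $\eps$ and all competitors
for $I_\eps$. Otherwise there is a sequence with $\|w_\eps\|_{L^2(\Omega)}=1$ and
$Q_\eps(w_\eps,A_\eps)\to0$. A subsequence converges to some $(w,\mu)$ with
$\|w\|_{L^2(\Omega)}=1$. Theorem \ref{gamma}(i) gives $Q(w,h_\mu)=0$, so $w=0$,
a contradiction.

By the claim, $I_\eps$ is bounded below and almost minimizers are bounded in
$H^1(\Omega)$. Every sequence of them has a subsequence converging to some
$(u,\mu)$, with $\mu(\R^n)\le m$. Let $c\ge0$ be the constant such that
$h_\mu+c\in\mathcal H_m(\de\Omega)$. Along the subsequence,
\[
I\le F(u,h_\mu+c)\le F(u,h_\mu)\le\liminf I_\eps\le\limsup I_\eps\le I .
\]
Hence $I_\eps\to I$, and $(u,h_\mu+c)$ is a minimizer. By \eqref{weak} with
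$\zeta=1$, the trace of $u$ is not zero, so the second inequality would be strict
if $c>0$. Thus $h_\mu$ has mass $m$, and $\mu^s=0$.
\end{proof}

\section{Sharp estimates for the heat content}\label{s5}

We now let the body vary.

\begin{theorem}\label{ball}
There is $c_n>0$, depending only on $n$, such that for all $\beta>0$, $m\ge0$,
all bounded open Lipschitz sets $\Omega$ and all $h\in\mathcal H_m(\de\Omega)$,
\begin{equation}\label{new}
T(\Omega,h,1)\le\frac{R^2}{n^2}\left(\frac{n|\Omega|}{n+2}
+\Big(\frac{\Per(\Omega^\sharp)}\beta+m\Big)\big(1-c_n\alpha(\Omega)^2\big)\right).
\end{equation}
In particular $T(\Omega,h,1)\le T(\Omega^\sharp,\bar h,1)$, with equality if and
only if $\Omega$ is a ball and $h$ is constant. The exponent of $\alpha(\Omega)$
cannot be lowered.
\end{theorem}

\begin{theorem}\label{sources}
Fix $\beta,V>0$ and a nonnegative, nonincreasing $f^*\in L^2(0,V)$. The following
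are equivalent.
\begin{itemize}
\item[(a)] $T(\Omega,h,f)\le T(\Omega^\sharp,\bar h,f^\sharp)$ for all $m\ge0$,
all $\Omega$ of volume $V$, all $h\in\mathcal H_m(\de\Omega)$, and all $f$ with
decreasing rearrangement $f^*$.
\item[(b)] $\displaystyle\int_0^sf^*\le\Big(\frac sV\Big)^{1-2/n}\int_0^Vf^*$ for
all $s\in(0,V)$.
\end{itemize}
If $n=2$, then (b) always holds, and the temperatures $u$ of $(\Omega,h,1)$ and
$v$ of $(\Omega^\sharp,\bar h,1)$ satisfy $u^\sharp\le v$. If $n\ge3$, then for
every $m>0$ the inequality $u^\sharp\le v$ fails for some $\Omega$ of volume $V$
and some $h\in\mathcal H_m(\de\Omega)$.
\end{theorem}

\subsection{An inequality for the level sets}\label{level}

We rescale $\Omega$ by $1/R$, which replaces $\beta,h,m$ by
$\beta R,\ h(R\,\cdot)/R,\ m/R^n$. So we assume $|\Omega|=\omega_n$, and we let
$u$ be the solution of \eqref{pde} with $f\equiv n$. The corresponding solution
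on the uniformly coated unit ball is
\[
v(x)=a+\frac{1-|x|^2}2,\qquad a:=b+\bar h .
\]
Put $\sigma=\Hn/(n\omega_n)$, and let $q=u/(b+h)$ be the heat flux on
$\de\Omega$. The mass constraint and \eqref{weak} with $\zeta=1$ give
\begin{equation}\label{mass}
\int_{\de\Omega}h\,d\sigma=\bar h,\qquad\int_{\de\Omega}q\,d\sigma=1 .
\end{equation}
For $0\le t<M:=\sup u$, let $U_t=\{x\in\Omega:u>t\}$ and
$\Gamma_t=\{x\in\de\Omega:u>t\}$. Define $r(t)$ and $p(t)$ by
$|U_t|=\omega_nr^n$ and $\Per(U_t)=n\omega_np$. The sets $\{u=t\}$ are taken
inside $\Omega$. The following identities are standard; compare \cite{ANT}.

\begin{lemma}
The function $r$ is nonincreasing and locally absolutely continuous on $[0,M)$,
with $r(0)=1$ and $r(M^-)=0$. For a.e.\ $t$,
\begin{align}
&\int_{\{u=t\}}\frac{d\sigma}{|\nabla u|}=-r^{n-1}r',\qquad
\int_{\{u=t\}}|\nabla u|\,d\sigma+\int_{\Gamma_t}q\,d\sigma=r^n,\label{flux}\\
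&\sigma(\{u=t\})+\sigma(\Gamma_t)=p\ge r^{n-1}.\label{per}
\end{align}
\end{lemma}

\begin{proof}
In each component of $\Omega$, the function $u$ is positive, analytic and
nonconstant. Its critical set is therefore negligible, and the coarea formula
gives $|U_t|=\int_t^M\int_{\{u=\tau\}}|\nabla u|^{-1}d\Hn d\tau$. This proves the
properties of $r$ and the first identity. For the second, take
$\zeta=\min\{u,t\}$ in \eqref{weak} and differentiate in $t$. Finally, the coarea
formula for the extension of $\min\{u,t\}$ by zero, which is in $BV(\R^n)$, reads
\[
\int_0^t\Per(U_\tau)\,d\tau=\int_{\{u<t\}}|\nabla u|\,dx+\int_{\de\Omega}\min\{u,t\}\,d\Hn .
\]
Differentiation and the isoperimetric inequality give \eqref{per}.
\end{proof}

Set
\[
g=r^{n-2}(1+rr')\le1,\qquad\delta=\frac{p^2-r^{2n-2}}{r^n}\ge0,\qquad k(t)=\int_{\Gamma_t}\frac{d\sigma}q .
\]
By \eqref{flux}, \eqref{per} and the Cauchy--Schwarz inequality,
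$p^2\le r^n(k-r^{n-1}r')$, that is,
\begin{equation}\label{cs}
g+\delta\le k .
\end{equation}
This level set inequality is integrated with weight $1$ in \cite{DNST}, which
produces $\Per(\Omega)$, and with weight $t$ in \cite{ANT}, which is suited to
constant coefficients. We use a weight that passes from one to the other at the
level $b$:
\[
\theta(t)=\min\{1,t/b\},\qquad\Theta(t)=\int_0^t\theta=t-\frac b2+\frac{(b-t)_+^2}{2b}.
\]

\begin{prop}\label{key}
The function $K=\theta k+1-\theta\ge0$ satisfies
\[
g+\theta\delta\le K\quad\text{a.e.\ in }(0,M),\qquad\int_0^MK\,dt\le a .
\]
\end{prop}

\begin{proof}
The first inequality follows from \eqref{cs} and $g\le1$. On $\de\Omega$ we have
$u=(b+h)q\ge bq$, and hence
\[
hq+\frac b2q^2-\Theta(u)=\frac{(b-bq)^2-(b-u)_+^2}{2b}\ge0 .
\]
By Fubini's theorem and \eqref{mass},
\[
\int_0^M\theta k\,dt=\int_{\Gamma_0}\frac{\Theta(u)}q\,d\sigma
\le\int_{\de\Omega}\Big(h+\frac b2q\Big)d\sigma=\bar h+\frac b2 .
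\]
It remains to add $\int_0^M(1-\theta)\,dt\le b/2$.
\end{proof}

\subsection{Proof of Theorems \ref{ball} and \ref{sources}}

\begin{proof}[Proof of Theorem \ref{ball}]
Write $\alpha=\alpha(\Omega)<2$ and
$\mathcal D=\omega_n^{-1}\big(\int_{\Omega^\sharp}v-\int_\Omega u\big)$. In our
normalization, \eqref{new} reads $\mathcal D\ge c_na\alpha^2$. We have
\[
\frac1{\omega_n}\int_{\Omega^\sharp}v\,dx=\frac1{n+2}+a,\qquad
\frac1{\omega_n}\int_\Omega u\,dx=\int_0^Mr^ndt=\frac1{n+2}+\int_0^Mr^2g\,dt .
\]
Proposition \ref{key} therefore gives
\begin{equation}\label{deficit}
\mathcal D=a-\int_0^Mr^2g\,dt\ge\int_0^M(1-r^2)K\,dt+\int_0^M\theta r^2\delta\,dt\ge0 .
\end{equation}

\noindent\emph{Step 1: the remainder.} Let $\alpha>0$. We transfer the asymmetry
to the level sets, an idea due to Hansen and Nadirashvili \cite{HN}. Choose $t_1$
with $r(t_1)^n=1-\alpha/4$. For $t\le t_1$, let $B'$ be an optimal ball for $U_t$
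and $B$ the concentric unit ball. Then
\[
\alpha\omega_n\le|\Omega\triangle B|\le|U_t\triangle B'|+\alpha\omega_n/2 ,
\]
so $\alpha(U_t)\ge\alpha/2$. By \eqref{fmp},
$r^2\delta\ge r^n\gamma_n\alpha^2/2\ge\gamma_n\alpha^2/4$ for these $t$. For
$t\ge t_1$ we have $1-r^2\ge\alpha/(2n)$. Thus \eqref{deficit} yields
\[
\mathcal D\ge\frac{\gamma_n\alpha^2}4\,\Theta(t_1)+\frac\alpha{2n}\int_{t_1}^MK\,dt .
\]
Since $r^2g\le\min\{1,K\}$, the equality in \eqref{deficit} also gives
\[
a\le\mathcal D+t_1+\int_{t_1}^MK\,dt .
\]
One of these three terms is at least $a/3$. If it is $t_1$, then
$\Theta(t_1)\ge a/18$, because $b\le a$. In all three cases
$\mathcal D\ge c_na\alpha^2$ with $c_n=\min\{\gamma_n/72,\,1/(12n)\}$.

\medskip\noindent\emph{Step 2: equality.} If $\mathcal D=0$, then $\alpha=0$, so
$\Omega$ is the unit ball up to a translation. Let $t_0=\inf u$. For $t>t_0$ we
have $r<1$, so \eqref{deficit} forces $K=0$, and hence $\sigma(\Gamma_t)=0$, for
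a.e.\ such $t$. The trace of $u$ is therefore $t_0$. It follows that
$u=t_0+(1-|x|^2)/2$, $q=1$ and $h=t_0-b$.

\medskip\noindent\emph{Step 3: the exponent.} Let
$L_\eta=\operatorname{diag}(e^\eta,e^{-\eta},1,\dots,1)$, and let $h_\eta$ be the
constant of mass $m$ on the boundary of the ellipsoid
$\Omega_\eta=L_\eta\Omega^\sharp$. The function
$j(\eta)=-\frac2nF(v\circ L_\eta^{-1},h_\eta)$, computed on $\Omega_\eta$ with
$f\equiv n$, is smooth, and
\[
j(\eta)\le T(\Omega_\eta,h_\eta,n)\le T(\Omega^\sharp,\bar h,n)=j(0).
\]
Hence $j'(0)=0$ and $\mathcal D=O(\eta^2)$, whereas
$\alpha(\Omega_\eta)\ge c|\eta|$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sources}]
Let $V=\omega_n$ and $\Psi(s)=\int_0^{\omega_ns^n}f^*$. Condition (b) becomes
$\Psi(s)\le s^{n-2}\Psi(1)$ on $(0,1)$. The symmetry of \eqref{weak} gives
\begin{equation}\label{dual}
nT(\Omega,h,f)=\int_\Omega fu\,dx,\qquad nT(\Omega^\sharp,\bar h,f^\sharp)=\int_{\Omega^\sharp}f^\sharp v\,dx .
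\end{equation}
If (b) holds, the Hardy--Littlewood inequality and Proposition \ref{key} imply
\begin{align*}
\int_\Omega fu\,dx\le\int_0^M\Psi(r)\,dt&=\int_0^1\Psi(s)s\,ds+\int_0^M\Psi(r)r^{2-n}g\,dt\\
&\le\int_0^1\Psi(s)s\,ds+a\Psi(1)=\int_{\Omega^\sharp}f^\sharp v\,dx,
\end{align*}
which is (a).

Conversely, fix $s\in(0,1)$. Let $\Omega$ consist of two balls with disjoint
closures, of radii $s$ and $(1-s^n)^{1/n}$. Spread all the insulator uniformly on
the first, and place the largest values of $f$ in it. In that ball
$u\ge\bar hs^{2-n}$. Therefore
\[
\int_\Omega fu\,dx\ge\bar hs^{2-n}\Psi(s),\qquad
\int_{\Omega^\sharp}f^\sharp v\,dx\le\Big(\bar h+b+\frac12\Big)\Psi(1).
\]
Letting $m\to\infty$ shows that (a) implies (b). For $n\ge3$ and fixed $m>0$, the
same example has $\sup u>\max v$ when $s$ is small.

Finally, if $n=2$, integrating $1+rr'\le K$ gives $t\le a+(1-r(t)^2)/2$ for
$t<M$. This says that $|U_t|\le|\{v>t\}|$, that is, $u^\sharp\le v$.
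\end{proof}

\section{Layers of finite thickness}\label{s6}

For a body kept at constant temperature, the optimality of concentric balls was
proved in \cite{BNNT} by the Bossel--Daners method. We prove the counterpart for
a uniformly heated body, which need not be a superlevel set of the temperature.
The multiplier $\lambda$ below is modeled on that method. Define $R_\eps$ by
$\omega_nR_\eps^n=|\Omega|+\eps m$, and set
\[
\mathcal R(\rho)=\frac{\rho^{1-n}}\beta+\frac1\eps\int_R^\rho s^{1-n}ds .
\]

\begin{theorem}\label{thick}
Let $\eps,\beta>0$, $m\ge0$ and $f\equiv1$. Let $\Omega\subset A$ be bounded open
Lipschitz sets with $|A\setminus\Omega|\le\eps m$, and let $u_\eps$ minimize
$F_\eps(\cdot,A)$. Then
\[
\int_\Omega u_\eps\,dx\le\frac{R^2|\Omega|}{n(n+2)}+\frac{|\Omega|^2}{n\omega_n}\max\{\mathcal R(R),\mathcal R(R_\eps)\}.
\]
Equality holds for concentric balls $\Omega=B_R$, $A=B_\rho$, where
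$\rho\in\{R,R_\eps\}$ realizes the maximum. If $\eps\le\beta R/(n-1)$, this
radius is $R_\eps$.
\end{theorem}

\begin{proof}
Since $\mathcal R'(\rho)=\rho^{-n}(\rho/\eps-(n-1)b)$, the maximum $\mathcal R_*$
of $\mathcal R$ on $[R,R_\eps]$ is attained at an endpoint, and at $R_\eps$ if
$\eps\le\beta R/(n-1)$. The equality for concentric balls is read off the radial
solution.

As before, we normalize to $R=1$ and $f\equiv n$. Then
$n\int_\Omega u_\eps=-2F_\eps(u_\eps,A)$ and $u_\eps\ge0$. By density, it
suffices to prove
\begin{equation}\label{goal}
-\frac{2F_\eps(w,A)}{n\omega_n}\le\frac1{n+2}+\mathcal R_*
\end{equation}
when $w$ is a nonconstant polynomial, positive on $\overline A$. Define
$r(t)\in[0,1]$ and $\rho(t)\in[1,R_\eps]$ by
\[
|\{w>t\}\cap\Omega|=\omega_nr^n,\qquad|\{w>t\}\cap(A\setminus\Omega)|=\omega_n(\rho^n-1).
\]
The functions $r^n$ and $\rho$ are nonincreasing and absolutely continuous.
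Because $r^n+\rho^n-1\ge r^n\rho^n$, the isoperimetric inequality gives
$\Per(\{w>t\}\cap A)\ge n\omega_n(r\rho)^{n-1}$. Put
\[
\psi(t)=\mathcal R_*-\frac1\eps\int_1^{\rho(t)}s^{1-n}ds\ge b\rho^{1-n},\qquad
\xi=\min\Big\{1,\frac t\psi\Big\},\qquad\lambda=r\rho^{1-n}\xi .
\]
Then $\lambda(t)\le\beta t$, so $\Lambda(t):=\int_0^t2\lambda\le\beta t^2$. The
coarea formula for $\Lambda(w)\chi_A$ yields
\[
\int_A2\lambda(w)|\nabla w|\,dx+\beta\int_{\de A}w^2d\Hn
\ge\int_0^\infty2\lambda\Per(\{w>t\}\cap A)\,dt\ge n\omega_n\int_0^\infty2r^n\xi\,dt .
\]
Moreover, from $\lambda\le r$ and $\lambda\le\rho^{1-n}\xi$ we get
\[
\int_\Omega\lambda(w)^2dx\le\frac{n\omega_n}{n+2},\qquad
\frac1\eps\int_{A\setminus\Omega}\lambda(w)^2dx\le n\omega_n\int_0^\infty\xi^2\psi'\,dt .
\]
We now use $|\nabla w|^2\ge2\lambda(w)|\nabla w|-\lambda(w)^2$ in $\Omega$, and
$\eps|\nabla w|^2\ge2\lambda(w)|\nabla w|-\lambda(w)^2/\eps$ in
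$A\setminus\Omega$. Since $\int_\Omega w=\omega_n\int_0^\infty r^ndt$ and
$r\le1$, we find
\[
-\frac{2F_\eps(w,A)}{n\omega_n}\le\frac1{n+2}+\int_0^\infty\big(2(1-\xi)+\xi^2\psi'\big)dt .
\]
The integrand is the derivative of $\psi-(\psi-t)_+^2/\psi$. This function
vanishes at $t=0$ and equals $\mathcal R_*$ for large $t$, which proves
\eqref{goal}.
\end{proof}

\section{A pointwise estimate without insulator}\label{s7}

The counterexample in Theorem \ref{sources} needs $m>0$. For $m=0$ we have the
following result, whose planar case is in \cite{ANT}.

\begin{theorem}\label{talenti}
Let $h\equiv0$ and $\beta R\ge(n-2)/2$. Let $u$ and $v$ solve \eqref{pde} with
$f\equiv1$ in $\Omega$ and in $\Omega^\sharp$, respectively. Then $u^\sharp\le v$
in $\Omega^\sharp$. Moreover $T(\Omega,0,f)\le T(\Omega^\sharp,0,f^\sharp)$ for
every nonnegative $f\in L^2(\Omega)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by \eqref{dual} and the
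Hardy--Littlewood inequality. We use the normalization and the notation of
Section \ref{level}, so that $2\beta\ge n-2$ and $q=\beta u$. We regard $r$ as a
function of $s=\beta t\in[0,\beta M)$, and denote $d/ds$ by a dot. We must show
that
\[
z(s):=s-s_*(r(s))\le0,\qquad\text{where }s_*(r)=1+\frac\beta2(1-r^2).
\]

\noindent\emph{Step 1: reduction to the first contact.} Let
$G(s)=\int_{\de\Omega}(q-s)_+d\sigma$. This function is Lipschitz, nonnegative
and nonincreasing. For a.e.\ $s$ we have $\sigma(\Gamma_t)=-\dot G$ and
$\int_{\Gamma_t}q\,d\sigma=G-s\dot G$. For $\lambda\ge0$, integrate
$2\lambda\le|\nabla u|+\lambda^2/|\nabla u|$ over $\{u=t\}$. By \eqref{flux} and
\eqref{per},
\begin{equation}\label{ode}
(2\lambda-s)\dot G+G+2\lambda r^{n-1}-r^n\le-\beta\lambda^2r^{n-1}\dot r .
\end{equation}
The choice $\lambda=r$ gives
\begin{equation}\label{zdot}
r^n\dot z\le(s-2r)\dot G-G .
\end{equation}
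Since $z(0)=-1$, there is nothing to prove unless $z$ has a first zero $s_1$. If
$s_1\ge2r(s_1)$, then $s\ge2r$ for all $s\ge s_1$, and \eqref{zdot} gives $z\le0$
there. The same conclusion holds if $G(s_1)=0$, because $G$ then vanishes on
$[s_1,\infty)$.

So we assume $s_1<2r(s_1)$, and we prove that $G(s_1)=0$. As $2r-s_*(r)$
increases with $r$, on $[0,s_1]$ we have
\[
s\le s_*(r)<2r,\qquad\text{and in particular }r>1/2 .
\]

\noindent\emph{Step 2: an integrating factor.} On $(0,s_1]$ choose
$\lambda=\min\{s,r\}$, and set $\ell=2\lambda-s$ and $E=G+r^{n-1}(s-r)$. Then
\eqref{ode} becomes
\begin{equation}\label{E}
\ell\dot E+E\le-\dot r\,r^{n-2}\big[\beta r\lambda^2+\ell\,(nr-(n-1)s)\big].
\end{equation}
Define
\[
\phi(s,r)=\frac{\lambda^2}\ell=\begin{cases}s&\text{if }s\le r,\\ r^2/(2r-s)&\text{if }r\le s<2r,\end{cases}
\qquad y=\frac\phi r-1,\qquad\kappa=\beta r,
\]
and write $y_\pm=\max\{\pm y,0\}$. The function $\phi$ is $C^1$. In both cases
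one checks that
\[
\de_s\phi=\frac\phi\ell,\qquad\de_r\phi=-\frac{2y_+\phi}r,\qquad
\phi\,(nr-(n-1)s)=r^2\big(1-(n-2)y-(n-1)y_-^2\big).
\]
Multiplying \eqref{E} by $\phi/\ell$, we find that $Y=\phi E$ satisfies
\begin{equation}\label{Y}
\dot Y\le-\dot r\Big[r^nN(y)+\frac{2y_+}rY\Big],\qquad
N(y):=\kappa(1+y)^2+1-(n-2)y-(n-1)y_-^2 .
\end{equation}
We compare $y$ and $Y$ with their values for the ball, obtained by putting
$s=s_*(r)$ and $G=0$:
\[
y_*(r)=\frac{s_*-r}{2r-s_*}\ge0,\qquad Y_*(r)=r^{n+1}y_*(r).
\]
Since $\phi$ increases with $s$, we have $-1\le y\le y_*$ on $[0,s_1]$. From
$1+y_*=r/(2r-s_*)$ we compute $r\,dy_*/dr=(1+y_*)-(2+\kappa)(1+y_*)^2$, whence
\[
-\frac{dY_*}{dr}=r^n\big[N(y_*)+2y_*^2\big].
\]
By \eqref{Y}, the function $W=Y-Y_*(r)$ satisfies
\begin{equation}\label{W}
\dot W\le-\dot r\Big[\frac{2y_+}rW-r^nD\Big],\qquad D:=N(y_*)+2y_*^2-N(y)-2y_+y_* .
\end{equation}

\noindent\emph{Step 3: $D\ge0$.} Put $d=n-2-2\kappa$ and
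$\vartheta=\beta/(1+\beta)<1$. As $0<2r-s_*\le r$,
\[
y_*\ge\frac{s_*-r}r=\frac{1-r}r\Big(1+\beta\,\frac{1+r}2\Big)\ge(1+\beta)(1-r).
\]
The hypothesis $2\beta\ge n-2$, which is used only here, gives
$d\le2\beta(1-r)\le2\vartheta y_*$. If $0\le y\le y_*$, then
\[
D=(y_*-y)\big(\kappa(y_*+y)+2y_*-d\big)\ge0 .
\]
If $y=-\xi$ with $0\le\xi\le1$, then
\begin{align*}
D&=(\kappa+2)y_*^2+(\kappa+1)\xi^2-d\,(y_*+\xi-\xi^2)\\
&\ge(\kappa+2-2\vartheta)y_*^2-2y_*\xi+\xi^2\ge(y_*-\xi)^2,
\end{align*}
because $\kappa+2-2\vartheta\ge\frac\beta2+\frac2{1+\beta}\ge1$.

\medskip\noindent\emph{Step 4: conclusion.} The function $W$ is absolutely
continuous on $[0,s_1]$, and $W(0)=0$. By \eqref{W} and Step 3,
$\dot W\le(-2y_+\dot r/r)\,W$, with an integrable coefficient. Gronwall's lemma
gives $W(s_1)\le0$. On the other hand $s_1=s_*(r(s_1))$, so
$W(s_1)=\phi\,G(s_1)$ with $\phi>0$. Hence $G(s_1)=0$, as required.
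\end{proof}

\end{document}
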